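\documentclass[amsmath,amssymb,12pt]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\uR}{\underline{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Determinant representations for all transition probabilities in the multi-class TASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the totally asymmetric simple exclusion process (TASEP) on the integer lattice with $N$ particles of arbitrarily many classes. Chatterjee and Sch\"utz wrote the transition probability as one determinant when no particle overtakes another, and asked what happens when interchanges occur. We prove that a transition probability with $\ell$ interchanges is a limit of sums of at most $183^\ell$ determinants of size $N$, and is exactly a sum of at most $(2N-1)\,183^\ell$ of them. Lower bounds show that neither the exponential growth in $\ell$ nor the factor of order $N$ can be avoided, and that one determinant suffices only for $\ell=0$. For two classes, when the first class particles form one block of the initial sequence, we find the minimal number of determinants in a limit representation exactly. It is given by a hook length formula.
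\end{abstract}
\maketitle

\section{Introduction}

This paper gives determinantal formulas for all finite-time transition probabilities of the multi-class TASEP on $\Z$. In this process \cite{Liggett} each particle carries a class $1,2,\dots$ and tries to move one site to the right at rate 1. The attempt succeeds if the target site is empty. If the target holds a particle with a larger class number, the two are interchanged. Otherwise nothing happens. With $A$ for the first class, $B$ for the second and $0$ for a vacancy, the two-class rules are
\be
A0\to0A,\qquad B0\to0B,\qquad AB\to BA .
\ee
A configuration of $N$ particles consists of positions $\bfx=(x_1<\dots<x_N)$ and the sequence of their classes, read from the left. We write $P^{Q'|Q}(\bfx;t|\bfy)$ for the probability of positions $\bfx$ and sequence $Q'$ at time $t$, given positions $\bfy$ and sequence $Q$ at time 0.

For one class this probability is an $N\times N$ determinant \cite{Schutz}. Chatterjee and Sch\"utz \cite{CS} proved that for two classes it is still a determinant if $Q'=Q$. They also found a difference of two determinants for certain single interchanges. They left open whether compact representations exist for any number of interchanges and any number of classes.

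Lee \cite{Lee} proved the formula for $Q'=Q$ with any number of classes. For $Q'\neq Q$ there are contour integrals summed over $N!$ permutations with matrix amplitudes \cite{TW,Lee}, which factorize for some special sequences \cite{LR}. De Gier, Mead and Wheeler \cite{dGMW} obtained a nested integral for two classes. They also expressed total crossing probabilities as $N$-fold integrals of products of determinants. The total crossing of a single particle was recently written as a one-fold integral of a determinant, in a model that contains the TASEP \cite{ACLM}. Kuan \cite{Kuan} found determinants for a different observable. To our knowledge, no earlier work bounds the number of determinants in terms of the number of interchanges, or shows that a given number is necessary. We do both.

Sec.~\ref{sec:bethe} puts the Bethe ansatz solution into a convenient form. Sec.~\ref{sec:main} proves the representation for arbitrary interchanges, and Sec.~\ref{sec:lower} proves the lower bounds. In Sec.~\ref{sec:hook} we compute the optimal number of determinants for a family of two-class transitions. Sec.~\ref{sec:last} discusses what remains open.

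\section{Exact solution of the master equation}
\label{sec:bethe}

A sequence $c=(c_1,\dots,c_N)$ has an {\it ascent} at bond $i$ if $c_i<c_{i+1}$. For two classes an ascent is an $AB$ pair. Let $r_m(c)$ be the number of ascents at bonds $i\ge m$. We write $c\le c'$ if $c'$ can be reached from $c$ by interchanges, and assume $Q\le Q'$, since otherwise the probability is zero.

Label the particles $1,\dots,N$ in their initial order. Particles of equal class never interchange, and no pair interchanges twice. Hence $Q$ and $Q'$ determine the set $\cE$ of interchanged pairs $(\alpha,\beta)$, $\alpha<\beta$. We put $\ell=|\cE|$.

Let $\pi_i$ act on the basis vector $|c\rangle$ by exchanging $c_i$ and $c_{i+1}$ if $i$ is an ascent, and trivially otherwise. Since $\pi_i^2=\pi_i$, the matrices
\be
h_i(w)=w+(1-w)\pi_i
\ee
satisfy $h_i(w)h_i(w')=h_i(ww')$. The vector $|P(\bfx)\rangle=\sum_cP^{c|Q}(\bfx;t|\bfy)|c\rangle$ obeys the master equation
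\be
\frac{d}{dt}|P(\bfx)\rangle=\sum_{i=1}^N\big(|P(\bfx-\mathbf e_i)\rangle-|P(\bfx)\rangle\big).
\label{master}
\ee
Here a term with equal coordinates in places $i,i+1$ is defined by
\be
|P(\dots,x,x,\dots)\rangle=\pi_i|P(\dots,x,x+1,\dots)\rangle .
\label{bc}
\ee

Put $\xi=1-z$ and
\be
F[\phi](x)=\oint_{|z|=1/2}\frac{dz}{2\pi i z}\,z^x\phi(\xi)\,e^{t(1/z-1)} .
\ee
Then $F_n=F[\xi^{-n}]$ are the functions used in \cite{Schutz,CS}. For a function $Y(U;V)$ of $U=(U_1,\dots,U_N)$ and $V=(V_1,\dots,V_N)$ define the Bethe integral
\be
\cB[Y]=\oint\prod_{j}\frac{dz_j\,e^{t(1/z_j-1)}}{2\pi iz_j}\sum_{\sigma\in S_N}{\rm sgn}(\sigma)\,Y(\xi_\sigma;\xi)\prod_i\xi_{\sigma(i)}^{\sigma(i)-i}\,z_{\sigma(i)}^{x_i-y_{\sigma(i)}},
\label{B}
\ee
where $\xi_\sigma=(\xi_{\sigma(1)},\dots,\xi_{\sigma(N)})$. A product of functions of one variable gives a determinant:
\be
\cB\Big[\prod_i\phi_i(U_i)\psi_i(V_i)\Big]=\det\Big[F[\xi^{j-i}\phi_i\psi_j](x_i-y_j)\Big]_{i,j=1}^N .
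\label{proddet}
\ee

The next lemma is a form of the known Bethe solution \cite{CS,TW,Lee}. Let $s_i$ exchange $U_i$ and $U_{i+1}$.

\medskip\noindent{\bf Lemma 1:} Suppose that $|Y\rangle=\sum_cY_c|c\rangle$ has Laurent polynomial components and satisfies
\be
|Y(s_iU;V)\rangle=h_i(U_i/U_{i+1})|Y(U;V)\rangle,\qquad |Y(V;V)\rangle=|Q\rangle .
\label{exch}
\ee
Then $P^{Q'|Q}=\cB[Y_{Q'}]$.

\medskip\noindent{\bf Proof:} The integral is defined for all $\bfx\in\Z^N$ and satisfies (\ref{master}). The first condition in (\ref{exch}) says that $h_i(1/U_{i+1})|Y\rangle$ is symmetric in $U_i,U_{i+1}$. In the difference of the two sides of (\ref{bc}), the term $\sigma$ acquires the factor $1-z_{\sigma(i+1)}\pi_i=U_{i+1}h_i(1/U_{i+1})$, where $U=\xi_\sigma$. Since $U_{i+1}\prod_jU_j^{-j}$ is also symmetric in $U_i,U_{i+1}$, the terms cancel in pairs. This proves (\ref{bc}).

Now consider the amplitude $|\cA_\sigma\rangle=|Y(\xi_\sigma;\xi)\rangle\prod_i\xi_{\sigma(i)}^{\sigma(i)-i}$. Build $\sigma$ from the identity by a shortest sequence of adjacent transpositions. By (\ref{exch}), $|\cA_\sigma\rangle$ is obtained from $|Q\rangle$ by applying one matrix
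\be
1+(\xi_\beta/\xi_\alpha-1)\pi_i
\label{scatter}
\ee
for each pair $\alpha<\beta$ that $\sigma$ puts out of order.

Suppose that $\sigma$ fixes $1,\dots,q-1$, and let $\beta=\sigma(q)$. Then $|\cA_\sigma\rangle$ is a polynomial in $z_\beta$ of degree at most $\beta-q$. The $z_\beta$ integral therefore vanishes unless
\be
x_q\ge y_\beta-(\beta-q)\ge y_q .
\label{supp}
\ee
Take $t=0$ and $\sigma\ne{\rm id}$, and let $q$ be the first index that $\sigma$ moves. The $z_q$ integral vanishes unless $x_i\le y_q$, where $i=\sigma^{-1}(q)>q$. For ordered $\bfx$ this contradicts (\ref{supp}). So only the identity contributes at $t=0$, and it gives $\delta_{\bfx,\bfy}|Q\rangle$.

Finally, (\ref{supp}) with $q=1$ shows that the integral vanishes at all times if $x_1<y_1$. Any configuration can be reached from only finitely many configurations with $x_1\ge y_1$. The master equation thus reduces to finite linear systems, whose solutions are unique. $\Box$
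\medskip

We write $\cA_\sigma=\langle Q'|\cA_\sigma\rangle$. Let $\sigma_0$ list the labels in their final order. Its amplitude involves exactly $\ell$ matrices (\ref{scatter}), and each of them must perform an interchange. Hence
\be
\cA_{\sigma_0}=\prod_{(\alpha,\beta)\in\cE}(\xi_\beta/\xi_\alpha-1).
\label{minimal}
\ee

To solve (\ref{exch}) we use the product by which Fomin and Kirillov generate Grothendieck polynomials \cite{FK,LLT}. Put
\be
K_m(w)=h_m(w)\cdots h_{N-1}(w),\qquad L_m(w)=h_{N-1}(w)\cdots h_m(w)=K_m(1/w)^{-1}.
\ee
The appendix shows that
\be
|Y\rangle=K_{N-1}(1/U_{N-1})\cdots K_1(1/U_1)\;L_1(V_1)\cdots L_{N-1}(V_{N-1})|Q\rangle
\label{transfer}
\ee
satisfies (\ref{exch}). It also shows that, for fixed $m$, the matrices $K_m(w)$ commute with one another, and hence so do the $L_m(w)$.

For example, $Q=AB$ and $Q'=BA$ give $Y_{Q'}=1-V_1/U_1$. By (\ref{proddet}) the probability is $\det[F_{i-j}(x_i-y_j)]-\det[F_0(x_i-y_j)]$, in agreement with \cite{CS}.

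\section{Theorem for arbitrary interchanges}
\label{sec:main}

An {\it $F$-determinant} is an $N\times N$ determinant whose $(i,j)$ entry is a finite linear combination of the $F_n(x_i-y_j)$. All coefficients in this section are independent of $\bfx$, $\bfy$ and $t$.

\medskip\noindent{\bf Theorem 1 (arbitrary interchanges):} Consider any number of particles and classes, and a transition $Q\to Q'$ with $\ell$ interchanges. Then $P^{Q'|Q}$ is
\begin{itemize}
\item[(a)] given by the formula (\ref{mainformula}) below, which has at most $183^\ell$ nonzero terms, each a multiple of a Taylor coefficient of an $F$-determinant with respect to auxiliary parameters;
\item[(b)] a limit of linear combinations of at most $183^\ell$ $F$-determinants;
\item[(c)] equal to a linear combination of at most $(2N-1)\,183^\ell$ $F$-determinants.
\end{itemize}

\noindent Remark: For $\ell=0$ the formula reduces to $\det[F_{i-j+r_i(Q)-r_j(Q)}(x_i-y_j)]$, the result of \cite{CS,Lee}.

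\medskip\noindent{\bf Proof:} Let $\cI=\{c:Q\le c\le Q'\}$, and let $|c|$ be the number of interchanges from $Q$ to $c$. Only elements of $\cI$ occur as intermediate states in $\langle Q'|Y\rangle$, so we delete all other rows and columns. This respects matrix products, because a sequence between two elements of $\cI$ lies in $\cI$. All our matrices are triangular.

{\it Step 1: reduction to at most $2\ell$ commuting families.} Call a bond {\it final} if $Q'$ arises from an element of $\cI$ by an interchange at that bond. Different final bonds belong to different pairs in $\cE$, so there are at most $\ell$ of them, say $j_1<\dots<j_D$. If $j$ is not final, then $\langle Q'|h_j(w)$ equals $w\langle Q'|$ when $j$ is an ascent of $Q'$, and $\langle Q'|$ otherwise.

With $j_0=0$, each interval $j_{a-1}<i\le j_a$ is called a {\it row block} with {\it base} $m=j_{a-1}+1$. For $i$ in this block the bonds $m,\dots,i-1$ are not final. We may therefore insert $h_m(w)\cdots h_{i-1}(w)$, with $w=1/U_i$, next to $\langle Q'|$ if we divide by $w^{r_m(Q')-r_i(Q')}$. This product commutes with $K_{i+1},\dots,K_{N-1}$ and turns $K_i(w)$ into $K_m(w)$. We do this for $i=1,\dots,j_D$ in increasing order. For $i>j_D$ the matrix $K_i(w)$ acts on $\langle Q'|$ as the scalar $w^{r_i(Q')}$.

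The bonds at which an interchange takes $Q$ into $\cI$ define {\it column blocks} in the same way, and the mirror argument applies to the $L_i(V_i)$. Number the $n\le2\ell$ blocks $b=1,\dots,n$ in the order in which they act. The column blocks come first, with decreasing bases $m_b$. The row blocks follow, with increasing bases. Put
\be
\begin{array}{lll}
M_b(w)=w^{-r_{m_b}(Q')}K_{m_b}(w),\quad&\rho_b(c)=r_{m_b}(c)-r_{m_b}(Q')\quad&\text{for a row block},\\[2pt]
M_b(w)=w^{-r_{m_b}(Q)}L_{m_b}(w),&\rho_b(c)=r_{m_b}(c)-r_{m_b}(Q)&\text{for a column block}.
\end{array}
\ee
We have shown that
\be
Y_{Q'}=\prod_iU_i^{-r_i(Q')}V_i^{r_i(Q)}\;\langle Q'|\prod_{w\in n}M_n(w)\cdots\prod_{w\in1}M_1(w)|Q\rangle .
\label{blocks}
\ee
Here $w$ runs over the $1/U_i$ of a row block or the $V_i$ of a column block.

{\it Step 2: the formula.} Write $M_b(w)=\sum_kM_b^{(k)}w^k$. The coefficients commute and sum to $M_b(1)=1$. The diagonal entries of $M_b(w)$ are $w^{\rho_b(c)}$, so the eigenvalues of $M_b'(1)$ are the integers $\rho_b(c)$. Let $E_{b,\rho}$ be the spectral projector of $M_b'(1)$ for the eigenvalue $\rho$, and zero if $\rho$ is not an eigenvalue. For $k\neq0$ put $X_{b,\rho,k}=E_{b,\rho}M_b^{(\rho+k)}$. For fixed $b$ all these matrices commute. We need three facts.

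(i) {\it One interchange changes $r_m$ by at most 1.} It destroys the ascent at its own bond. At each neighboring bond it can create an ascent but cannot destroy one. If both neighboring bonds are counted in $r_m$, then so is its own bond.

(ii) {\it If $w^k$ occurs in $\langle c'|M_b(w)|c\rangle$, then $|k-\rho_b(c')|\le|c'|-|c|$.} The product $K_m$ or $L_m$ visits the bonds $\ge m$ once each, in monotone order. Suppose that it interchanges at $d$ ascents and leaves $g$ ascents alone. The weight is then $(1-w)^dw^g$. The $g$ ascents survive. Any other ascent of $c'$ at a bond $\ge m$ was created by an interchange at the bond visited next. Thus $r_m(c')$ and all exponents of $w$ in the weight lie in $[g,g+d]$.

(iii) {\it If $\langle c'|E_{b,\rho}|c\rangle\ne0$, then $\rho_b(c^*)=\rho$ for some $c\le c^*\le c'$.} The entry is the residue at $\zeta=\rho$ of an entry of $(\zeta-M_b'(1))^{-1}$. By triangularity, the poles of that entry are among the $\rho_b(c^*)$.

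Applying these facts to the product $E_{b,\rho}M_b^{(\rho+k)}$ gives
\be
\langle c'|X_{b,\rho,k}|c\rangle\ne0\quad\Longrightarrow\quad|k|\le|c'|-|c| .
\label{weight}
\ee
In particular $X_{b,\rho,k}=0$ for $|k|>\ell$. Define
\be
\varphi_\rho(w;\theta)=w^\rho\Big(1+\sum_{0<|k|\le\ell}\theta_k(w^k-1)\Big).
\ee
Then $E_{b,\rho}M_b(w)=E_{b,\rho}\,\varphi_\rho(w;X_{b,\rho})$, where the matrices $X_{b,\rho,k}$ are substituted for the $\theta_k$. Therefore
\be
\prod_{w\in b}M_b(w)=\sum_\rho E_{b,\rho}\prod_{w\in b}\varphi_\rho(w;X_{b,\rho}).
\label{spectral}
\ee

Now give each block an integer $\rho_b$ and scalar parameters $\theta_b=(\theta_{b,k})$. Let $\phi_i=\varphi_{\rho_b}(\,\cdot\,;\theta_b)$ if $i$ lies in the row block $b$, and $\phi_i=1$ if it lies in none. Define $\psi_j$ likewise from the column blocks. Consider the $F$-determinant
\be
\cD_\rho(\theta)=\det\Big[F\big[\xi^{\,j-i+r_j(Q)-r_i(Q')}\,\phi_i(1/\xi)\,\psi_j(\xi)\big](x_i-y_j)\Big]_{i,j=1}^N .
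\ee
Insert (\ref{spectral}) into (\ref{blocks}) and expand in powers of the $X$'s. By Lemma 1 and (\ref{proddet}),
\be
P^{Q'|Q}=\sum_{\rho,\gamma}\langle Q'|Z_n\cdots Z_1|Q\rangle\;[\theta^\gamma]\,\cD_\rho(\theta),\qquad
Z_b=E_{b,\rho_b}\prod_kX_{b,\rho_b,k}^{\gamma_{b,k}} .
\label{mainformula}
\ee
Here $\gamma=(\gamma_{b,k})$ is a multi-index and $[\theta^\gamma]$ denotes the Taylor coefficient.

{\it Step 3: counting the terms.} A nonzero term requires a chain $Q=c_0\le\dots\le c_n=Q'$ with $\langle c_b|Z_b|c_{b-1}\rangle\ne0$ for all $b$. Put $d_b=|c_b|-|c_{b-1}|$ and $\delta_b=r_1(c_b)-r_1(c_{b-1})$. By (i) and (\ref{weight}),
\be
\sum_bd_b=\ell,\qquad|\delta_b|\le d_b,\qquad\sum_k|k|\gamma_{b,k}\le d_b .
\label{constraints}
\ee
The matrix $Z_b$ is a polynomial in the $\pi_j$ with $j\ge m_b$, so block $b$ interchanges only at those bonds. After a row block $b$, all interchanges therefore occur at bonds $>m_b$, and they do not affect the bonds $<m_b$. This gives $\rho_b(c_b)=-\sum_{b'>b}\delta_{b'}$. For a column block we find in the same way $\rho_b(c_{b-1})=\sum_{b'<b}\delta_{b'}$. By (iii) and (i), the summation index $\rho_b$ differs from the respective value by an integer $o_b$ with $|o_b|\le d_b$.

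Let $\Gamma$ be the set of all $(\rho,\gamma)$ that arise in this way from integers $d_b\ge0$, $\delta_b$, $o_b$ satisfying these constraints. For given $d_b$ there are at most $2d_b+1\le3^{d_b}$ choices for each of $\delta_b$ and $o_b$. The number of choices for $\gamma_b$ is at most the number of finite lists of nonzero integers whose absolute values sum to at most $d_b$. That number is $1+\sum_{j=1}^{d_b}2\cdot3^{j-1}=3^{d_b}$. Since $n\le2\ell$,
\be
|\Gamma|\le\binom{3\ell}{\ell}27^\ell\le\Big(\frac{27}{4}\cdot27\Big)^\ell\le183^\ell .
\ee
This proves (a).

{\it Step 4: removing the derivatives.} Replace each $[\theta^\gamma]$ in (\ref{mainformula}) by the forward difference quotient of order $\gamma$ and step $\epsilon$, divided by $\gamma!$. Call the result $T(\epsilon)$. The quotient uses the points $\theta=\epsilon\gamma'$ with $0\le\gamma'\le\gamma$, and $\Gamma$ is closed under lowering $\gamma$. Hence $T(\epsilon)$ is a linear combination of the $|\Gamma|$ determinants $\cD_\rho(\epsilon\gamma)$ with $(\rho,\gamma)\in\Gamma$. It tends to $P^{Q'|Q}$ as $\epsilon\to0$, which proves (b).

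Each $\cD_\rho$ has degree at most $2N-2$ in $\theta$, because $\phi_N=\psi_N=1$. So $T$ is a polynomial in $\epsilon$ of degree at most $2N-2$. By Lagrange interpolation, $T(0)$ is a linear combination of $T(1),\dots,T(2N-1)$. This proves (c). $\Box$
\medskip

For $\ell=1$ both blocks have base 1. They consist of commuting $2\times2$ matrices, since $K_1(w)$ and $L_1(w)=K_1(1/w)^{-1}$ belong to one family. Their eigenvalues are $w^{r_1(Q)}$ and $w^{r_1(Q')}$. If the number of ascents changes, we can diagonalize the matrices simultaneously and obtain two determinants. This includes the case found in \cite{CS}. If the number does not change, a derivative appears. The next section shows that in general it cannot be replaced by a bounded number of determinants.

\section{Theorem on the number of determinants}
\label{sec:lower}

For lower bounds we admit a much larger class of determinants. Fix any $t>0$. From now on a determinant means a function $\det[f_{ij}(x_i,y_j)]_{i,j=1}^N$ of the ordered positions, with {\it arbitrary} complex functions $f_{ij}$. Let $R$ be the least number of determinants whose sum is $P^{Q'|Q}$. Let $\uR\le R$ be the least number such that $P^{Q'|Q}$ is a pointwise limit of sums of that many determinants. These numbers are analogous to the rank and border rank of a tensor, and we use standard arguments from that subject \cite{Landsberg}. Theorem 1 gives $\uR\le183^\ell$ and $R\le(2N-1)183^\ell$.

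\medskip\noindent{\bf Theorem 2 (lower bounds):} If $\cE$ contains $\nu$ disjoint pairs, then
\be
\uR\ge\max\{1+\ell/2,\;2^\nu\}.
\ee
Moreover, for every even $N$ there is a two-class transition with $\ell=1$ and $R\ge N$.

\medskip\noindent Remark: Thus one determinant suffices if and only if $Q'=Q$. On any family of transitions, $\uR$ is bounded if and only if $\ell$ is bounded. The transition $(AB)^\ell\to(BA)^\ell$ needs at least $2^\ell$ determinants.
\medskip

The main step is to isolate one amplitude from the Bethe sum. Let $\cV$ be the span of the $\xi^n$ with $|n|\le N$, and put $v=\dim\cV$. By (\ref{scatter}), every $\cA_\sigma$ lies in $\cV^{\otimes N}$.

\medskip\noindent{\bf Lemma 2:} For each $\sigma$, the amplitude $\cA_\sigma$ is a sum of $R$ products $\prod_j\phi_j(\xi_j)$ with $\phi_j\in\cV$. It is also a limit of sums of $\uR$ such products.

\medskip\noindent{\bf Proof:} We first show that the matrices $F[\phi](x-y)$ have large rank. Let $I$ and $J$ be intervals of $3N+H+1$ integers, with $I$ to the right of $J$, and let $0\ne\phi\in\cV$. We claim that the matrix with $x\in I$, $y\in J$ has rank greater than $H$.

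Otherwise $H+1$ consecutive columns are linearly dependent. Apply $N$ differences in $x$ to this dependence. We obtain a nonzero polynomial $\psi=\sum_{j=0}^n\psi_jz^j$, with $n=2N+H$, such that $F[\psi](u)$ vanishes at $n+1$ integers $u\ge0$. But
\be
F[\psi](u)=\frac{e^{-t}t^u}{(u+n)!}\sum_{j=0}^n\psi_jt^j(u+j+1)\cdots(u+n).
\ee
The last sum is a polynomial in $u$ of degree at most $n$. It is nonzero because its terms have distinct degrees. This contradiction proves the claim.

Now let $P^{Q'|Q}=\sum_{r=1}^R\det[f^r_{ij}]$. Put $\kappa=Nv(R+v)$ and $H=2\kappa$. Restrict to $x_i\in I_i$ and $y_j\in J_j$, where $J_1<\dots<J_N<I_1<\dots<I_N$ are intervals of the above length. Regard $f^r_{ij}$ and $F[\phi]$ as bilinear forms on $\mathbb C^{I_i}\times\mathbb C^{J_j}$.

For $i=1,\dots,N$ in turn we choose vectors $a_{i,m}\in\mathbb C^{I_i}$ and $b_{\sigma(i),m}\in\mathbb C^{J_{\sigma(i)}}$, $1\le m\le v$, with two properties.
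\begin{itemize}
\item[(A)] If $j\ne\sigma(i)$, then all forms $f^r_{ij}$ and $F[\phi]$, $\phi\in\cV$, vanish on every pair $(a_{i,m},b_{j,m'})$.
\item[(B)] The map $\iota_i:\phi\mapsto\big(F[\phi](a_{i,m},b_{\sigma(i),m})\big)_m$ is an isomorphism from $\cV$ to $\mathbb C^v$.
\end{itemize}
Given the earlier choices, (A) confines the new vectors to two subspaces of codimension at most $\kappa$. A form of rank greater than $2\kappa$ cannot vanish on their product. So the functionals $\phi\mapsto F[\phi](a,b)$, with $a,b$ in these subspaces, span the dual of $\cV$. Hence (B) can be met.

Contract the identity for $P^{Q'|Q}$ with $\bigotimes_i(a_{i,m_i}\otimes b_{\sigma(i),m_i})$. By (A), only the terms belonging to $\sigma$ survive, both in (\ref{B}) and in the expanded determinants. As a tensor in $(m_1,\dots,m_N)$, the Bethe side is $\pm(\bigotimes_i\iota_i)\cA_\sigma$, where $\iota_i$ acts on the variable $\xi_{\sigma(i)}$. The other side is a sum of $R$ products. Inverting the $\iota_i$ proves the first statement.

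For a sequence of sums of $\uR$ determinants, use $\uR$ in place of $R$. The subspaces now depend on the member of the sequence. At each step shrink them to codimension exactly $\kappa$, and pass to a subsequence along which they converge in the Grassmannian. Choose vectors satisfying (B) in the limiting subspaces, and approximate them by vectors in the varying subspaces. Every contracted sum is then a sum of $\uR$ products. These sums converge to $\pm(\bigotimes_i\iota_i)\cA_\sigma$, since (A) for the forms $F[\phi]$ passes to the limit. $\Box$
\medskip

By (\ref{minimal}), the amplitude $\cA_{\sigma_0}$ is, up to sign, a monomial times
\be
\Pi=\prod_{(\alpha,\beta)\in\cE}(\xi_\alpha-\xi_\beta).
\ee
Split the variables into two groups, and view the coefficients of $\Pi$ as a matrix with rows and columns indexed by monomials in the two groups. A product of functions of one variable has rank one, and rank cannot increase in a limit. So this matrix has rank at most $\uR$. The same holds for any matrix of values of $\Pi$ whose rows fix the first group and whose columns fix the second.

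\medskip\noindent{\bf Proof of Theorem 2:} Some splitting separates $e\ge\ell/2$ of the pairs in $\cE$, since a random one separates $\ell/2$ on average. Set all variables of the first group equal to $p$ and those of the second to $-q$. The product of the $e$ separated factors becomes $\pm(p+q)^e$, so it has nonzero parts of all bidegrees $(j,e-j)$. The other factors are homogeneous in one group. The coefficient matrix thus has $e+1$ nonzero blocks on disjoint rows and columns, and $\uR\ge e+1$.

Next give each of the $\nu$ disjoint pairs two numbers, and give each remaining variable one fixed number, all distinct. A row selects one of the two numbers for each pair and assigns it to the first member. A column makes such a selection too, but assigns the other number to the second member. Then $\Pi\ne0$ exactly when the two selections agree. This diagonal matrix has rank $2^\nu$.

For the last statement let $N=2q$, $Q=B^{q-1}AB^q$ and $Q'=B^qAB^{q-1}$. Formula (\ref{Z}) below, with $k=1$, shows that $Y_{Q'}$ is, up to sign, a monomial times $\sum_{l\le q}(V_l-U_l)$. If $\sigma$ exchanges the two halves of $\{1,\dots,N\}$, then $\cA_\sigma$ is a monomial times $\sum_{j=1}^N\pm\xi_j$.

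A function $c_0+\sum_{j=1}^nc_j\xi_j$ with $c_1,\dots,c_n\neq0$ is not a sum of fewer than $n$ products. This is clear for $n=1$. For $n>1$, some product has a nonconstant factor in $\xi_n$. Apply a linear functional in $\xi_n$ that kills this factor and sends $1$ to $1$. It removes one product and one variable, so induction applies. Lemma 2 now gives $R\ge N$. $\Box$

\section{Theorem for a block of first class particles}
\label{sec:hook}

Let $Q=B^pA^kB^m$, with arbitrary initial positions. The reachable sequences are $Q'=B^pW$, where $W$ is any word with $k$ letters $A$ and $m$ letters $B$.

Read $A$ as an opening bracket and $B$ as a closing bracket. Add $A$'s on the left of $W$ and $B$'s on its right until the word is correctly bracketed, say with $n$ matched pairs. The {\it hook length} of a pair is the number of pairs that it encloses, itself included. Put
\be
d(W)=\frac{n!}{\text{product of all hook lengths}} .
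\ee
An additional outer pair multiplies numerator and denominator by $n+1$, so $d(W)$ does not depend on the padding.

\medskip\noindent{\bf Theorem 3 (exact number):} For $Q=B^pA^kB^m$ and $Q'=B^pW$ we have $\uR=d(W)$.

\medskip\noindent Remark: A single interchange has $d=2$. The total crossing $W=B^mA^k$ has $d=\binom{k+m}{k}$. The alternating word $W=(BA)^k$ has $d=(k+1)!$. For $k\ge3$ this exceeds the number of all sequences with $k$ letters of each kind.

\medskip\noindent{\bf Proof:} {\it Step 1: lower bound.} Pad $W$. The pairs in $\cE$ consist of a $B$ and an $A$ that stands to its right in the padded word. Consider the labelings of the matched pairs by $1,\dots,n$ in which each pair has a larger label than all pairs that it encloses. By the hook formula for forests \cite{Knuth} there are $d(W)$ of them. For two such labelings $\Lambda,\Lambda'$, evaluate $\Pi$ with the $\Lambda$-labels on the $A$'s and the $\Lambda'$-labels on the $B$'s.

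If $\Lambda=\Lambda'$, the value is nonzero, because a $B$ is never matched with an $A$ on its right. Conversely, suppose that the value is nonzero. We show $\Lambda=\Lambda'$ by induction, allowing any common set of labels.
\begin{itemize}
\item If the first and last letters are matched, both labelings give this pair the largest label, and we remove it.
\item Otherwise the word is a concatenation $W'W''$ of two correctly bracketed words. Every $B$ of $W'$ forms a pair in $\cE$ with every $A$ of $W''$. So the $\Lambda'$-labels of $W'$ are disjoint from the $\Lambda$-labels of $W''$. Both labelings therefore use the same set on $W'$ and the same set on $W''$, and induction applies to each part.
\end{itemize}
The matrix of values is thus diagonal and invertible, and $\uR\ge d(W)$.

{\it Step 2: a second solution of (\ref{exch}).} For a sequence $c$ with its $A$'s at the places $a_1<\dots<a_k$, put
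\be
g_i(v)=\frac{v^{1-i}}{U_{a_i}}\prod_{l<a_i}\Big(1-\frac v{U_l}\Big),\qquad
G_c(U;V)=\det\bigg[\oint\frac{dv}{2\pi i}\,\frac{g_i(v)\,v^{j-1}}{\prod_{l\le p+k}(v-V_l)}\bigg]_{i,j=1}^k .
\label{Z}
\ee
The contour is $|v-1|=3/4$, and the $V_l$ lie inside it. This determinant is of the type of the nested Bethe function of \cite{dGMW} and of Grassmannian Grothendieck polynomials \cite{MS,WZ}. We claim that $G_Q(V;V)$ is a monomial up to sign, and that
\be
Y_c=G_c(U;V)/G_Q(V;V)
\ee
satisfies (\ref{exch}).

At bond $j$ the exchange relation asks for symmetry in $U_j,U_{j+1}$ of the following functions. If $c_j=c_{j+1}$, the function is $G_c$. If $c$ has $AB$ at this bond and $c'$ is the interchanged sequence, the functions are $G_c/U_{j+1}$ and $G_c+G_{c'}$. Rows with $a_i\ne j,j+1$ are symmetric, which settles the case $BB$. Otherwise let $i$ be the first row with $a_i\in\{j,j+1\}$, and put $g=v^{-i}\prod_{l<j}(1-v/U_l)$.
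\begin{itemize}
\item For $AB$ this row is $gv/U_j$, so $G_c/U_{j+1}$ is symmetric.
\item For $BA$ it is $gv(1-v/U_j)/U_{j+1}$, and its sum with $gv/U_j$ is symmetric.
\item For $AA$ the two rows are $gv/U_j$ and $g(1-v/U_j)/U_{j+1}$. A row operation turns the second into $g/U_{j+1}$, so the determinant is symmetric.
\end{itemize}

Now let $U=V$. If $a_k>p+k$, the integrands in the last row have no pole inside the contour. If $a_1\le p$, those in the first row have no pole outside it and decay like $v^{-2}$. So $G_c(V;V)=0$ for $c\ne Q$. For $c=Q$, row operations reduce $G_Q(V;V)$ to a signed monomial times
\be
\det\bigg[\oint\frac{dv}{2\pi i}\,\frac{v^{j-i}}{\prod_{p<l\le p+k}(v-V_l)}\bigg]=\pm\prod_{p<l\le p+k}V_l^{1-k}.
\ee
The last equality follows by writing the sum over residues as a product of Vandermonde matrices. This proves the claim.

{\it Step 3: a deformed determinant is a sum of $d(W)$ products.} For a finite set $S$ let $\chi_S(v)=\prod_{s\in S}(v-s)$. Let $e_S$ be the exterior product of the functions $v^{i-1}/\chi_S(v)$, $1\le i\le|S|$. It is a nonzero multiple of the exterior product of the $1/(v-s)$, $s\in S$.

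Let $W$ have its $A$'s at the places $q_1<\dots<q_k$. Attach to its letters variables $u_l$ and distinct numbers $s_l$, and put
\be
f_i(v)=\prod_{l<q_i}(v-u_l)\Big/\prod_{l\le q_i}(v-s_l).
\ee
We claim that $f_1\wedge\dots\wedge f_k$ is a sum of $d(W)$ terms of the form $\prod_l\phi_l(u_l)\,e_S$. Here the $\phi_l$ are polynomials and $S$ is a set of $k$ of the $s_l$.

This is clear for one letter. Now write $W=W'W''$, where the two parts have $k',k''$ letters $A$ and $m',m''$ letters $B$. Let $\mathbf s'$ be the set of points attached to $W'$, and let $u(v)=\prod_{l\le k'+m'}(v-u_l)$. The last $k''$ functions $f_i$ are those of the word $W''$, multiplied by $u/\chi_{\mathbf s'}$. Take a term with set $S'$ from $W'$ and a term with set $S''$ from $W''$, and put $T=(\mathbf s'\setminus S')\cup S''$. We have
\be
e_{S'}\wedge\Big(\frac{u}{\chi_{\mathbf s'}}\,e_{S''}\Big)=(-1)^{k'k''}\sum_{J\subset T,\ |J|=k''}\ \prod_{s\in J}\frac{u(s)}{\chi_{T\setminus J}(s)}\ e_{S'\cup J},
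\label{sylvester}
\ee
where the multiplier on the left acts on each factor of $e_{S''}$. This is an identity of the type of Sylvester's double sums \cite{Sylvester}.

To prove it, note that the last $k''$ functions on the left vanish at infinity and have simple poles in $S'\cup T$. By partial fractions, the left side is a linear combination of the $e_{S'\cup J}$. To find the coefficient for $J$, multiply all functions by $\chi_{S'}\chi_T$. Then evaluate the determinants at $k'$ generic points $\mathbf v$ followed by the points of $J$. With $\Delta$ the Vandermonde determinant, the left side is block triangular and gives
\[
\Delta(\mathbf v)\Delta(J)\prod_i\chi_T(v_i)\prod_{s\in J}u(s).
\]
Of the $e_{S'\cup J'}$ only the one with $J'=J$ survives, and it gives
\[
(-1)^{k'k''}\Delta(\mathbf v)\Delta(J)\prod_i\chi_T(v_i)\prod_{s\in J}\chi_{T\setminus J}(s).
\]
This proves (\ref{sylvester}).

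Each factor $u(s)$ is a product of functions of single variables $u_l$, and $|T|=m'+k''$. The claim therefore follows by induction if we can choose the splitting so that
\be
d(W)=\binom{m'+k''}{k''}d(W')\,d(W'').
\label{rec}
\ee
If $W$ starts with $A$ or ends with $B$, split off that letter. The binomial coefficient is then 1 and $d$ is unchanged. Otherwise split at a place where the number of $A$'s minus the number of $B$'s in the prefix is minimal. This place is interior. Padding $W'$ on the left and $W''$ on the right gives correctly bracketed words with $m'$ and $k''$ pairs. Their concatenation is a padding of $W$, which gives (\ref{rec}).

{\it Step 4: the limit.} Take $u_l=U_{p+l}$. Put $s_l=l\epsilon$ if letter $l-1$ of $W$ is $A$, and $s_l=l/\epsilon$ otherwise, including $l=1$. Exactly $i-1$ of $s_1,\dots,s_{q_i}$ tend to zero as $\epsilon\to0$. So a constant multiple of $f_i$ tends to $v^{1-i}\prod_{l<q_i}(v-u_l)$, uniformly on the contours.

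Up to a sign and a monomial, $Y_{Q'}$ is therefore the limit of a constant multiple of
\be
\det\bigg[\oint\frac{dv}{2\pi i}\,f_i(v)\,v^{j-1}\,\Omega(v)\bigg],\qquad\Omega(v)=\frac{\prod_{l\le p}(v-U_l)}{\prod_{l\le p+k}(v-V_l)} .
\ee
This expression is linear in $f_1\wedge\dots\wedge f_k$. For $e_S$ its integrands are $v^{i+j-2}\Omega(v)/\chi_S(v)$, which decay at least like $v^{-2}$. Taking the residues at the points of $S$, which lie outside the contour, gives $\pm\prod_{s\in S}\Omega(s)$. This is again a product of functions of one variable.

By Step 3, $Y_{Q'}$ is a uniform limit of sums of $d(W)$ products. Lemma 1 and (\ref{proddet}) give $\uR\le d(W)$. $\Box$

\section{Further Discussion}
\label{sec:last}

We have obtained a determinantal representation for every transition of the multi-class TASEP and determined how its size grows in the worst case. Among transitions with $\ell$ interchanges, the largest $\uR$ lies between $2^\ell$ and $183^\ell$. Among transitions of $N=2k$ particles, it lies between $(k+1)!$ and $(N!)^2$. The last bound follows by expanding (\ref{transfer}) into monomials, since $K_m$ and $L_m$ have degree at most $N-m$.

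The recursion (\ref{rec}) was suggested by Zelevinsky's small resolutions of Grassmannian Schubert varieties \cite{Zel}, and the same hook formula counts Dyck tilings \cite{KMPW}. The proofs above do not use these results.

We have not optimized the constant 183, and we do not know $\uR$ exactly outside the family of Theorem 3. A formula for all multi-class transitions would have to include the following case. If $N$ distinct classes reverse their order completely, only $\sigma_0$ contributes to (\ref{B}), and its amplitude is a monomial times the Vandermonde determinant. Each product in a decomposition of this amplitude gives a determinant with only antidiagonal entries. By Lemma 2, $R$ and $\uR$ are then exactly the rank and border rank of the $N\times N$ determinant viewed as a tensor of order $N$.

Our lower bounds concern determinants whose $(i,j)$ entry depends on $x_i$ and $y_j$ only, as in \cite{Schutz,CS,Lee}. They do not exclude shorter formulas of another form, or formulas for special initial positions.

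\appendix
\section{Consequences of the Yang-Baxter equation}

We include the short derivation of the identities from \cite{FK} that were used above. The products $\pi_i\pi_{i+1}\pi_i$ and $\pi_{i+1}\pi_i\pi_{i+1}$ both sort three consecutive letters into weakly decreasing order, so they are equal. Also $\pi_i$ and $\pi_j$ commute for $|i-j|>1$. Expanding and using $\pi_i^2=\pi_i$ gives the Yang-Baxter equation
\be
h_i(w'/w)\,h_{i+1}(w')\,h_i(w)=h_{i+1}(w)\,h_i(w')\,h_{i+1}(w'/w).
\ee
With $K_N=1$ we claim that
\be
h_i(w'/w)\,K_{i+1}(w')K_i(w)=K_{i+1}(w)K_i(w').
\label{KK}
\ee
For $i=N-1$ this is $h_i(w'/w)h_i(w)=h_i(w')$. For smaller $i$, the Yang-Baxter equation and downward induction give
\begin{align*}
h_i(w'/w)K_{i+1}(w')K_i(w)&=h_i(w'/w)h_{i+1}(w')h_i(w)\,K_{i+2}(w')K_{i+1}(w)\\
&=h_{i+1}(w)h_i(w')\,h_{i+1}(w'/w)K_{i+2}(w')K_{i+1}(w)\\
&=h_{i+1}(w)h_i(w')\,K_{i+2}(w)K_{i+1}(w')=K_{i+1}(w)K_i(w').
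\end{align*}
Multiplying (\ref{KK}) by $h_i(w)$ on the left gives $K_i(w')K_i(w)=K_i(w)K_i(w')$.

The matrix $h_i$ commutes with $K_m$ for $m\ge i+2$. So (\ref{KK}) with $w=1/U_i$ and $w'=1/U_{i+1}$ is the exchange relation (\ref{exch}) for the vector (\ref{transfer}). At $U=V$ the product (\ref{transfer}) telescopes to $|Q\rangle$.

\end{document}
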